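\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hm}{\mathcal{H}^{d-1}}
\newcommand{\Wp}{W^{1,p}(\Omega)}
\newcommand{\Wt}{\widetilde W^{1,p}(\Omega)}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Gl}{\Gamma_{\mathrm{loc}}}
\newcommand{\Gz}{\Gamma^0_{\mathrm{loc}}}
\newcommand{\Gs}{\Gamma^p_{\mathrm{s}}}
\newcommand{\mb}{\partial^{\mathrm{m}}}
\newcommand{\cB}{\mathcal{B}}
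\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Per}{Per}

\title[Wiener-type criteria for the approximative trace]{Wiener-type criteria for the uniqueness of the approximative trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a general open set $\Omega\subset\RR^d$, $d\ge2$, the approximative trace in $\Wp$, $1\le p<\infty$, is undetermined on a singular part of the boundary. Sauter proved that $\Omega$ has density zero at almost every singular point. We show that the converse holds for all open sets if and only if $p=1$ or $d=2$. For all $p$ and $d$ we prove two Wiener-type criteria, one for uniqueness and one for nonuniqueness. They combine to a necessary and sufficient integral test under a pointwise connectivity condition, which is automatic at almost every point of positive density. We also answer a question of Arendt and ter Elst for all $p$ and $d$.
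\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with locating the part of the boundary $\Gamma$ of an open set $\Omega\subset\RR^d$ on which Sobolev functions determine their boundary values. Following Arendt and ter Elst~\cite{AtE11}, one approximates $u\in\Wp$ by functions that are continuous on $\Ob$ and calls any limit of their restrictions to $\Gamma$ an \emph{approximative trace} of $u$. The limit is taken with respect to the measure $\sigma$ obtained by restricting $\Hm$ to the part $\Gl$ of the boundary where it is locally finite.

On a rough set different approximations can have different limits. More precisely, there is a Borel set $\Gs\subset\Gl$, the \emph{singular part}, such that approximative traces are determined outside $\Gs$ and arbitrary on it. For $p=2$ this set is the obstruction to the closability of the Robin form; see~\cite{Dan00,AW03}. Its definition says nothing about its position. The strongest geometric information known to us is the theorem of Sauter~\cite[Theorem~4.15]{Sau20} that, up to a nullset,
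\begin{equation}\label{eq:sauter}
\Gs\subset\Gz:=\{z\in\Gl:\text{$\Omega$ has Lebesgue density $0$ at $z$}\}.
\end{equation}
He also gave an example in $\RR^3$ where the inclusion is strict for large $p$. This leaves the problem of deciding which points of density zero are singular.

Our main results are as follows. All statements about boundary points hold up to $\sigma$-nullsets.
\begin{enumerate}
\item[1.] If $p=1$ or $d=2$, then $\Gs=\Gz$; see Theorem~\ref{thm:equal}. For every other pair $(d,p)$ equality can fail; see Example~\ref{ex:threshold}. In the plane, $\Gs$ consists of the points of $\Gl$ that lie on the boundary of no component of $\Omega$; see Theorem~\ref{thm:components}.

\item[2.] For arbitrary $\Omega$, a point is singular if a Wiener series built from the capacities of annuli diverges; see Theorem~\ref{thm:nonunique}. In particular, for $p>1$ a point $z$ in a rectifiable subset of $\Gl$ is singular if
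\begin{equation}\label{eq:volume}
\int_0^1\Bigl(\frac{r^d}{|\Omega\cap B(z,r)|}\Bigr)^{1/(p-1)}\dd r=\infty .
\end{equation}
For $d\ge3$ this volume condition is optimal; see Example~\ref{ex:volume}.

\item[3.] For arbitrary $\Omega$, a point is not singular if a second Wiener series converges, and the trace there is a limit of medians; see Theorem~\ref{thm:unique}. For $p>1$ this applies whenever $z$ is the endpoint of a curve $\gamma$ in $\Omega$ with
\begin{equation}\label{eq:curve}
\int_\gamma\Bigl(\frac{|x-z|}{\dist(x,\Gamma)}\Bigr)^{(d-1)/(p-1)}\dd s(x)<\infty .
\end{equation}

\item[4.] Let $p>1$, and suppose that $\Omega$ satisfies a doubling condition and a weak form of the Poincar\'e inequality on small balls centred at $z$, with constants that may depend on $z$. Then
\[
z\in\Gs\quad\Longleftrightarrow\quad\int_{0}\Bigl(\frac{r\,\sigma(B(z,r))}{|\Omega\cap B(z,r)|}\Bigr)^{1/(p-1)}\dd r\ \text{ diverges at $0$;}
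\]
see Theorem~\ref{thm:test}, which also covers $p=1$. At points of positive density the hypothesis holds and the integrand is bounded. So this theorem contains~\eqref{eq:sauter}.

\item[5.] Arendt and ter Elst asked, for $p=2$, whether the trace must be unique if it exists for every function that can be approximated at all. The answer is yes if $p=1$ or $d=2$, and no in all other cases; see Proposition~\ref{prop:existence} and Example~\ref{ex:existence}.
\end{enumerate}
These results also settle the questions in~\cite[Remark~6.3(a)--(c)]{Sau20}. If $d\ge3$, $p>1$ and the hypothesis in the fourth item fails, we obtain only the two one-sided criteria. Example~\ref{ex:twins} shows that in this generality uniqueness cannot be decided from the orders of magnitude of the volumes, boundary measures and capacities of balls.

The integral in the fourth item is the Wolff potential of $\sigma$ with respect to Lebesgue measure on $\Omega$. In $\RR^d$ the link between such potentials and polar sets is due to Hedberg and Wolff~\cite{HW83}; see also~\cite{AH96}. Condition~\eqref{eq:volume} resembles the volume growth test for $p$-parabolicity~\cite{Hol99}. Our two general criteria assume neither a doubling property nor a Poincar\'e inequality. For the first we stack capacitary test functions on top of each other. For the second we apply the weak type maximal inequality separately to each level set of a Sobolev function. We combine this with Maz$'$ya's truncation method~\cite{Maz11} and a chaining argument of the kind used in~\cite{HK00}.

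Trace theorems under uniform geometric hypotheses can be found in~\cite{Mal17}. Boundary values on arbitrary domains are studied for $p>d$ in~\cite{Shv10}, and with directional measures in place of $\Hm$ in~\cite{EGMO26}.

The paper is organised as follows. Section~\ref{sec:pre} collects the tools that we quote. The two general criteria are proved in Sections~\ref{sec:non} and~\ref{sec:uni}, and combined in Section~\ref{sec:test}. Section~\ref{sec:plane} treats the cases $p=1$ and $d=2$. Section~\ref{sec:ex} contains the examples and the answer to the question of Arendt and ter Elst.

\section{Notation and preliminaries}\label{sec:pre}

Throughout, $d\ge2$, $1\le p<\infty$ and $\Omega\subset\RR^d$ is an arbitrary nonempty open set with boundary $\Gamma$. Functions are real valued. We put
\[
\Gl:=\{z\in\Gamma:\Hm(\Gamma\cap B(z,r))<\infty\text{ for some }r>0\},\qquad\sigma(A):=\Hm(A\cap\Gl).
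\]
On the boundary `a.e.' refers to $\sigma$, and $A\equiv A'$ means equality up to a $\sigma$-nullset. Balls are open, and $\lambda B$ is the ball concentric with $B$ with $\lambda$ times the radius. We write $|\cdot|$ for Lebesgue measure, $u_G$ for the mean of $u$ over $G$,
\[
\Omega(z,r):=\Omega\cap B(z,r)\quad\text{and}\quad[u>t]:=\{x\in\Omega:u(x)>t\}.
\]
The letters $c$ and $C$ denote positive constants that may change from line to line. Let $X^p:=\Wp\cap C(\Ob)$, and let $\Wt$ be the closure of $X^p$ in $\Wp$.

\begin{definition}
A function $\varphi\in L^1_{\mathrm{loc}}(\Gl)$ is an \textbf{approximative trace} of $u\in\Wp$ if there are $u_n\in X^p$, with locally integrable restrictions to $\Gamma$, such that $u_n\to u$ in $\Wp$ and $u_n\to\varphi$ in $L^1(K,\sigma)$ for every compact $K\subset\Gl$.
\end{definition}

By~\cite[Corollary~3.3]{Sau20} there is a Borel set $\Gs\subset\Gl$ such that the approximative traces of the zero function are exactly the elements of $L^1_{\mathrm{loc}}(\Gl)$ that vanish a.e.\ outside $\Gs$. The approximative trace is called \textbf{unique} if $\sigma(\Gs)=0$.

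We recall that $\nabla v=0$ a.e.\ on $[v\in N]$ if $v\in\Wp$ and $N\subset\RR$ is a nullset~\cite[Proposition~3.92]{AFP00}. Let $\psi$ be Lipschitz with $\psi(0)=0$. Then $\nabla(\psi\circ v)=\psi'(v)\nabla v$ a.e.\ by~\cite[Theorem~2.1.11]{Zie89}. Moreover, $v\in\Wt$ implies $\psi\circ v\in\Wt$. Indeed, take $v_n\in X^p$ converging to $v$, with gradients dominated by a fixed function in $L^p(\Omega)$. Then $\psi\circ v_n\to\psi\circ v$ weakly in $\Wp$, and $\Wt$ is weakly closed.

For a Borel set $E$ let $\mb E$ be the set of points where $E$ has neither density $0$ nor density $1$. By Federer's criterion~\cite[Theorem~4.5.11]{Fed69} and~\cite[(3.62)]{AFP00}, the perimeter of $E$ in an open set $O$ is
\begin{equation}\label{eq:federer}
\Per(E,O)=\Hm(O\cap\mb E).
\end{equation}
In particular, $\Omega$ has finite perimeter near every point of $\Gl$.

\begin{lemma}\label{lem:typical}
Almost every $z\in\Gl$ has the following properties.
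\begin{enumerate}
\item $0<\limsup_{r\to0}r^{1-d}\sigma(B(z,r))<\infty$.
\item As $r\to0$, the sets $(\Omega-z)/r$ converge locally in measure to a set $H$, which is $\emptyset$, $\RR^d$ or an open half-space with $0\in\partial H$. Their perimeter measures converge locally weakly$^*$ to that of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first property is contained in~\cite[Theorem~6.2]{Mat95}. The same theorem and~\eqref{eq:federer} give $\Per(\Omega,B(z,r))=o(r^{d-1})$ for a.e.\ $z\in\Gl\setminus\mb\Omega$, which is the second property at these points. On $\mb\Omega$ it follows from the theorems of De Giorgi and Federer~\cite[Theorems~3.59 and~3.61]{AFP00}.
\end{proof}

We call such points \textbf{typical}. The next definition lets us treat $p=1$ and $p>1$ together.

\begin{definition}
A sequence $(t_j)$ in $[0,\infty]$ is \textbf{$p$-summable} if
\[
\sum_{j\ge j_0}t_j^{1/(p-1)}<\infty\ \text{ for some $j_0$}\quad(p>1),\qquad\limsup_{j\to\infty}t_j<\infty\quad(p=1).
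\]
\end{definition}

Put $\Phi(t):=\min\{1,t^{1/(p-1)}\}$ if $p>1$, and $\Phi:=\one_{[1,\infty]}$ if $p=1$. Then
\begin{equation}\label{eq:Phi}
a\le\Phi(t)\iff a^{p-1}\le t\qquad\text{for all }a\in(0,1].
\end{equation}
If $(t_j)$ is not $p$-summable, then $\sum_j\Phi(\eps t_j)=\infty$ for every $\eps>0$. If it is $p$-summable, then after deleting finitely many terms it is bounded and $\sum_j\Phi(\eps t_j)\to0$ as $\eps\to0$. In quotients we use $0/0=0$ and $t/0=\infty$ for $t>0$.

\section{A criterion for the nonuniqueness of the approximative trace}\label{sec:non}

Singular sets will be detected by the following observation.

\begin{lemma}\label{lem:witness}
Let $K\subset\Gl$ be compact. Suppose that for every $\eps>0$ there is a $u_\eps\in X^p$ with $0\le u_\eps\le1$, $u_\eps=1$ on $K$ and $u_\eps(x)=0$ whenever $\dist(x,K)\ge\eps$. If $\int_\Omega|\nabla u_\eps|^p\to0$ as $\eps\to0$, then $\sigma(K\setminus\Gs)=0$.
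\end{lemma}
\begin{proof}
We have $u_\eps\to\one_K$ pointwise on $\Ob$, and $\Gamma$ has finite measure near $K$. By dominated convergence $u_\eps\to0$ in $\Wp$ and $u_\eps|_\Gamma\to\one_K$ in $L^1(\Gamma)$. So $\one_K$ is an approximative trace of the zero function.
\end{proof}

For $z\in\Gamma$ and $r>0$ let $\capa_p(z,r)$ be the infimum of $\int_\Omega|\nabla\phi|^p$ over all $\phi\in X^p$ such that
\begin{equation}\label{eq:adm}
0\le\phi\le1,\qquad\phi=1\text{ on }\Ob\cap\overline{B(z,2r)},\qquad\phi=0\text{ on }\Ob\setminus B(z,4r).
\end{equation}
A radial test function shows that
\begin{equation}\label{eq:capvol}
\capa_p(z,r)\le(2r)^{-p}|\Omega(z,4r)|.
\end{equation}
If $\phi$ satisfies~\eqref{eq:adm} and $0<\eta<\frac12$, then $0\vee\frac{\phi-\eta}{1-2\eta}\wedge1$ satisfies~\eqref{eq:adm} for all centres close to $z$. Hence $\capa_p(\cdot,r)$ is upper semicontinuous.

\begin{theorem}\label{thm:nonunique}
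Almost every $z\in\Gl$ for which the sequence
\[
t_j(z):=\frac{\sigma(B(z,2^{-j}))}{\capa_p(z,2^{-j})}
\]
is not $p$-summable belongs to $\Gs$.
\end{theorem}
\begin{proof}
The functions $t_j$ are Borel. By inner regularity it suffices to apply Lemma~\ref{lem:witness} to an arbitrary compact set $K\subset\Gl$ of points where $(t_j)$ is not $p$-summable. Fix an open set $V\supset K$ with $\sigma(V)<\infty$. Let $\eps>0$, and choose $j_0$ such that $2^{2-j_0}<\eps$ and $B(z,2^{-j_0})\subset V$ for all $z\in K$.

We first select a finite family $\cB_j$ of balls for each generation $j\ge j_0$. Partition $\RR^d$ into a grid of cubes of diameter $2^{-j-1}$. For each cube $Q$ such that $\Phi(\eps t_j)$ is positive somewhere on $Q\cap K$, choose a point $z_Q\in Q\cap K$ at which this function is at least half of its supremum over $Q\cap K$. Put $B:=B(z_Q,2^{-j})$ into $\cB_j$ and give it the weight $w_B:=\Phi(\eps t_j(z_Q))>0$. No point lies in more than $N=N(d)$ balls of $\cB_j$. Since $Q\subset B$, we have
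\begin{equation}\label{eq:weights}
\sum_{j\ge j_0}\ \max_{B\in\cB_j}w_B\one_B(z)=\infty\qquad\text{for all }z\in K,
\end{equation}
where an empty maximum is $0$. Moreover $\sigma(B)>0$, and $w_B^{p-1}\capa_p(z_Q,2^{-j})\le\eps\sigma(B)$ by~\eqref{eq:Phi}. So there is a $\phi_B\in X^p$ with $0\le\phi_B\le1$, $\phi_B=1$ on $\Ob\cap2B$, $\phi_B=0$ outside $4B$ and
\begin{equation}\label{eq:phiB}
w_B^{p-1}\int_\Omega|\nabla\phi_B|^p\le2\eps\sigma(B).
\end{equation}

Next we define functions $u_j\in X^p$ with $0\le u_j\le1$ recursively. Let $u_j:=0$ for $j<j_0$. For $j\ge j_0$ and $B\in\cB_j$ set
\begin{gather*}
b_B:=\inf_{\Ob\cap4B}u_{j-3},\qquad a_B:=\min\{w_B,1-b_B\},\\
v_B:=u_{j-3}+\bigl(a_B\phi_B-(u_{j-3}-b_B)^+\bigr)^+ .
\end{gather*}
Then $v_B\in X^p$. It equals $u_{j-3}\vee(b_B+a_B\phi_B)$ on $\Ob\cap4B$ and $u_{j-3}$ elsewhere. Let $u_j$ be the maximum of $u_{j-3}$ and the functions $v_B$ with $B\in\cB_j$. At almost every point of $\Omega$ the gradient of $u_j$ equals $\nabla u_{j-3}$ or one of the vectors $a_B\nabla\phi_B$. Therefore~\eqref{eq:phiB} gives
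\begin{equation}\label{eq:step}
\int_\Omega|\nabla u_j|^p\le\int_\Omega|\nabla u_{j-3}|^p+2\eps\sum_{B\in\cB_j}a_B\sigma(B).
\end{equation}

Suppose that $B\in\cB_j$ and $B'\in\cB_{j'}$ intersect, where $j'-j$ is a positive multiple of $3$. Then $4B'\subset2B$, and $u_{j'-3}\ge u_j\ge b_B+a_B$ on $\Ob\cap2B$. Hence $b_{B'}\ge b_B+a_B$. So the subintervals $(b_B,b_B+a_B)$ and $(b_{B'},b_{B'}+a_{B'})$ of $[0,1]$ are disjoint. Considering the three residue classes of $j$ separately, we obtain
\begin{equation}\label{eq:heights}
\sum_{j\ge j_0}\ \max_{B\in\cB_j}a_B\one_B(x)\le3\qquad\text{for all }x\in\RR^d.
\end{equation}
The functions $U_n:=u_n\vee u_{n-1}\vee u_{n-2}$ increase with $n$ and vanish where $\dist(\cdot,K)\ge\eps$. By~\eqref{eq:step} and~\eqref{eq:heights},
\[
\int_\Omega|\nabla U_n|^p\le2\eps\int_V\sum_{j\ge j_0}\sum_{B\in\cB_j}a_B\one_B\dd\sigma\le6N\eps\,\sigma(V).
\]

Finally, let $z\in K$. Comparing~\eqref{eq:weights} with~\eqref{eq:heights}, we find a selected ball $B\ni z$ with $a_B<w_B$. Then $a_B+b_B=1$, so $U_n=1$ on $\Ob\cap B$ for all large $n$. By compactness $U_n=1$ on $K$ for some $n$. Since $V$ does not depend on $\eps$, Lemma~\ref{lem:witness} applies.
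\end{proof}

\begin{corollary}\label{cor:volume}
Let $p>1$. Almost every $z\in\Gl$ that satisfies both~\eqref{eq:volume} and $\liminf_{r\to0}r^{1-d}\sigma(B(z,r))>0$ belongs to $\Gs$.
\end{corollary}
\begin{proof}
For small $\rho=2^{-j}$ we have $t_j(z)\ge c\rho^{p+d-1}/|\Omega(z,4\rho)|$ by~\eqref{eq:capvol}. So the part of the integral in~\eqref{eq:volume} over $(4\rho,8\rho)$ is at most $Ct_j(z)^{1/(p-1)}$.
\end{proof}

The condition on the lower limit holds a.e.\ on every rectifiable subset of $\Gl$; see~\cite[Theorem~16.2]{Mat95}.

\section{A criterion for the uniqueness of the approximative trace}\label{sec:uni}

The main tool of this section says that, as seen from almost every boundary point, most level sets of a function of small energy carry little energy at all scales simultaneously.

\begin{lemma}\label{lem:levels}
Let $v_n\in\Wp$ satisfy $\int_\Omega|\nabla v_n|^p\le4^{-n}$ for all $n$. Then for a.e.\ $z\in\Gl$ there are Borel sets $E_n\subset\RR$ with $|E_n|\to0$ such that
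\[
\int_{B(z,r)\cap[v_n\in T]}|\nabla v_n|^p\le2^{-n}\,|T|\,\sigma(B(z,r))
\]
for all $n$, all $r>0$ and all Borel sets $T\subset\RR\setminus E_n$.
\end{lemma}
\begin{proof}
Countably many open sets of finite $\sigma$-measure cover $\Gl$. So it suffices to prove the assertion with $\sigma$ replaced by its restriction $\mu$ to one of them.

Fix Borel representatives of the $v_n$. The image of the finite measure $|\nabla v_n|^p\dd x$ under $v_n$ is absolutely continuous. By the disintegration theorem~\cite[Theorem~2.28]{AFP00} there is a Borel family $(\nu_{n,t})_{t\in\RR}$ of finite measures on $\RR^d$ such that
\begin{equation}\label{eq:disint}
\int_{A\cap[v_n\in T]}|\nabla v_n|^p=\int_T\nu_{n,t}(A)\dd t
\end{equation}
for all Borel sets $A$ and $T$. Consider
\[
F_n:=\{(z,t):\nu_{n,t}(B(z,r))>2^{-n}\mu(B(z,r))\text{ for some }r>0\}.
\]
Both sides of the inequality are left continuous in $r$, so rational radii suffice and $F_n$ is Borel. The weak type inequality for the centred maximal function~\cite[Theorem~2.19]{Mat95} holds for arbitrary Radon measures and gives
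\[
\mu(\{z:(z,t)\in F_n\})\le C(d)\,2^n\nu_{n,t}(\RR^d)\qquad\text{for every }t.
\]
Put $E_n(z):=\{t:(z,t)\in F_n\}$. Integration in $t$ yields $\int|E_n(z)|\dd\mu(z)\le C(d)2^{-n}$. Hence $\sum_n|E_n(z)|<\infty$ for $\mu$-a.e.\ $z$. The asserted inequality follows from~\eqref{eq:disint}.
\end{proof}

Let $G,G'\subset\Omega$ be Borel sets of positive measure contained in a ball $B$. We define the \textbf{conductance} between $G$ and $G'$ in $B$ by
\begin{multline*}
\con_p(G,G';B):=\inf\Bigl\{\int_{\Omega\cap B}|\nabla u|^p:u\in\Wt,\\
|G\cap[u\le0]|\ge\tfrac12|G|,\ \ |G'\cap[u\ge1]|\ge\tfrac12|G'|\Bigr\}.
\end{multline*}
The \textbf{median} of $u$ on $G$ is $\med(u,G):=\sup\{t:|G\cap[u\ge t]|\ge\frac12|G|\}$. If $m$ is this number, then each of $[u\le m]$ and $[u\ge m]$ fills at least half of $G$.

\begin{definition}
A \textbf{$p$-chain} at $z\in\Gl$ consists of radii $r_j\to0$ and Borel sets $G_j$ of positive measure, $j\ge0$, such that $G_j\cup G_{j+1}\subset\Omega(z,r_j)$ and the sequence
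\begin{equation}\label{eq:chain}
s_j:=\frac{\sigma(B(z,r_j))}{\con_p(G_j,G_{j+1};B(z,r_j))}
\end{equation}
is $p$-summable.
\end{definition}

In the next theorem the chains need not depend measurably on $z$.

\begin{theorem}\label{thm:unique}
Let $\varphi$ be an approximative trace of $u\in\Wp$. Then for a.e.\ $z\in\Gl$ one has
\[
\varphi(z)=\lim_{j\to\infty}\med(u,G_j)\qquad\text{for every $p$-chain $(G_j,r_j)$ at $z$.}
\]
In particular, at almost every point of $\Gs$ there is no $p$-chain.
\end{theorem}
\begin{proof}
Choose $u_n\in X^p$ with $\|u-u_n\|_{1,p}^p\le4^{-n}$ and $u_n\to\varphi$ a.e.\ on $\Gl$. Put $v_n:=|u-u_n|\in\Wt$. Let $z$ be a typical point at which $u_n(z)\to\varphi(z)$ and the conclusion of Lemma~\ref{lem:levels} holds. Consider a $p$-chain at $z$. After deleting finitely many terms we may assume that $0<\sigma(B(z,r_j))<\infty$ for all $j$, that $(s_j)$ is bounded, and that $\sum_j\Phi(\eps s_j)\to0$ as $\eps\to0$. We claim that
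\begin{equation}\label{eq:medians}
\lim_{n\to\infty}\ \sup_j\med(v_n,G_j)=0 .
\end{equation}

Fix $n$ with $2^{-n}\sup_js_j<1$. Write $m_j:=\med(v_n,G_j)\ge0$ and
\[
T_j:=\{t:m_j<t<m_{j+1}\}\setminus E_n .
\]
Suppose that $|T_j|>0$, and put $\psi(t):=|T_j\cap(-\infty,t)|/|T_j|$. The function $\psi\circ v_n\in\Wt$ vanishes on at least half of $G_j$ and equals $1$ on at least half of $G_{j+1}$. By the chain rule and Lemma~\ref{lem:levels},
\begin{align*}
\con_p(G_j,G_{j+1};B(z,r_j))&\le|T_j|^{-p}\int_{B(z,r_j)\cap[v_n\in T_j]}|\nabla v_n|^p\\
&\le2^{-n}|T_j|^{1-p}\sigma(B(z,r_j)).
\end{align*}
Thus $|T_j|^{p-1}\le2^{-n}s_j<1$, which for $p=1$ is impossible. So in all cases $|T_j|\le\Phi(2^{-n}s_j)$. Apart from countably many points, the interval $(m_0,\sup_jm_j)$ is covered by $E_n$ and the sets $T_j$. Hence
\[
\sup_jm_j\le m_0+|E_n|+\sum_j\Phi(2^{-n}s_j).
\]
Since $m_0^p\le2\cdot4^{-n}/|G_0|$, this proves~\eqref{eq:medians}.

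Given $\delta>0$, choose $n$ such that $\sup_j\med(v_n,G_j)<\delta$ and $|u_n(z)-\varphi(z)|<\delta$. Then $|u-u_n|<\delta$ on more than half of each $G_j$. By continuity, $|u_n-u_n(z)|<\delta$ on $G_j$ for large $j$. For these $j$ we have $|u-\varphi(z)|<3\delta$ on more than half of $G_j$, and so $|\med(u,G_j)-\varphi(z)|\le3\delta$.

For the last assertion take $u=0$ and $\varphi=\one_K$ with $K\subset\Gs$ compact.
\end{proof}

\begin{corollary}\label{cor:curve}
Let $p>1$ and let $z\in\Gl$ be typical. Suppose that a rectifiable curve $\gamma$ in $\Omega$ tends to $z$ and satisfies~\eqref{eq:curve}. Then there is a $p$-chain at $z$. Consequently, almost no point of $\Gs$ is the endpoint of such a curve.
\end{corollary}
\begin{proof}
Parametrise $\gamma$ by arc length on $[0,\ell)$. Put $\ell_0:=0$ and, recursively,
\[
x_j:=\gamma(\ell_j),\qquad\delta_j:=\dist(x_j,\Gamma),\qquad\ell_{j+1}:=\ell_j+\tfrac12\delta_j .
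\]
This is well defined since $\ell-\ell_j\ge|x_j-z|\ge\delta_j$. As $\delta_j\to0$ and $\gamma$ runs in $\Omega$, we have $\ell_j\to\ell$. Let $G_j:=B(x_j,\delta_j/4)$ and $r_j:=2|x_j-z|$. Since $\frac12\delta_j\le\delta_{j+1}\le\frac32\delta_j$, both $G_j$ and $G_{j+1}$ lie in $B(x_j,\delta_j)\subset\Omega(z,r_j)$ and fill at least a fixed fraction of this ball. The Poincar\'e inequality on $B(x_j,\delta_j)$ shows that the conductance in~\eqref{eq:chain} is at least $c\delta_j^{d-p}$. Moreover $\sigma(B(z,r_j))\le Cr_j^{d-1}$ for large $j$. Hence
\[
s_j^{1/(p-1)}\le C\delta_j\bigl(|x_j-z|/\delta_j\bigr)^{(d-1)/(p-1)}.
\]
On $[\ell_j,\ell_{j+1}]$ one has $|\gamma-z|\ge\frac12|x_j-z|$ and $\dist(\gamma,\Gamma)\le\frac32\delta_j$. So the right-hand side is bounded by a constant times the part of the integral~\eqref{eq:curve} over this interval.
\end{proof}

\begin{remark}
With $1$ in place of $|x-z|$, the integral in~\eqref{eq:curve} is the subhyperbolic length that controls Sobolev functions pointwise for $p>d$; see~\cite{BS01,Shv10} and~\cite[Section~6]{Sau20}. The additional factor makes the condition weaker and useful for all $p>1$. For instance, let $\kappa\ge1$ and suppose that $\dist(\gamma(t),\Gamma)\ge c(\ell-t)^\kappa$ in the arc length parametrisation. Then~\eqref{eq:curve} holds whenever $p>1+(\kappa-1)(d-1)$.
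\end{remark}

\section{A necessary and sufficient condition}\label{sec:test}

The two criteria meet when the conductance between consecutive balls has the order suggested by~\eqref{eq:capvol}.

\begin{definition}
We say that $\Omega$ is \textbf{$p$-well connected} at $z\in\Gamma$ if there are $C,\lambda\ge1$ such that for all sufficiently small $r>0$
\begin{align}
|\Omega(z,2r)|&\le C|\Omega(z,r)|,\label{eq:doubling}\\
|\Omega(z,r)|&\le Cr^p\con_p\bigl(\Omega(z,r),\Omega(z,r/2);B(z,\lambda r)\bigr).\label{eq:weakPI}
\end{align}
\end{definition}

Given~\eqref{eq:doubling}, condition~\eqref{eq:weakPI} follows from the Poincar\'e inequality
\begin{equation}\label{eq:PI}
\inf_{a\in\RR}\frac1{|\Omega(z,r)|}\int_{\Omega(z,r)}|u-a|\le Cr\Bigl(\frac1{|\Omega(z,r)|}\int_{\Omega(z,\lambda r)}|\nabla u|^p\Bigr)^{1/p},
\end{equation}
because the left-hand side is bounded below for the functions admitted in~\eqref{eq:weakPI}. Unlike~\eqref{eq:PI}, it allows small components of $\Omega$ to accumulate at $z$. This matters for the next result.

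\begin{proposition}\label{prop:density}
The set $\Omega$ is $p$-well connected at every typical point $z\in\Gl\setminus\Gz$.
\end{proposition}
\begin{proof}
The set $H$ in Lemma~\ref{lem:typical} is a half-space or $\RR^d$. With $m:=|H\cap B(0,1)|$ we have $|\Omega(z,r)|=(m+o(1))r^d$, which gives~\eqref{eq:doubling}. Choose a convex open set $D\subset H\cap B(0,1)$ with $\overline D\cap\partial H=\emptyset$ and $|D|>(1-2^{-d-3})m$. Put $D_r:=z+rD$. Then
\[
\Per(\Omega,D_r)=o(r^{d-1}),\qquad|\Omega(z,r)\setminus D_r|\le2^{-d-3}mr^d\quad\text{for small }r.
\]
Below, how small $r$ has to be does not depend on the function $u$.

Let $u\in X^p$ satisfy $u\le\frac13$ on at least a quarter of $\Omega(z,r)$ and $u\ge\frac23$ on at least a quarter of $\Omega(z,r/2)$. For $t\in(\frac13,\frac23)$ and $E:=[u>t]$, both $D_r\cap E$ and $D_r\setminus E$ have measure at least $2^{-d-4}mr^d$. The relative isoperimetric inequality in $D$ and scaling give $\Per(E,D_r)\ge cr^{d-1}$.

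Near a point $y\in\Gamma$ with $u(y)\ne t$, the set $E$ is either empty or equal to $\Omega$, because $u$ is continuous on $\Ob$. Hence
\[
\mb E\subset(\Omega\cap\mb E)\cup\mb\Omega\cup\{y\in\Gamma:u(y)=t\}.
\]
As $\Hm(\Gamma\cap D_r)<\infty$, the last set is $\Hm$-null in $D_r$ for all but countably many $t$. For these $t$, formula~\eqref{eq:federer} yields
\[
\Per(E,\Omega\cap D_r)\ge cr^{d-1}-\Per(\Omega,D_r)\ge\tfrac c2r^{d-1}.
\]
The coarea formula gives $\int_{\Omega(z,r)}|\nabla u|\ge\frac c6r^{d-1}$. By H\"older's inequality,
\[
\int_{\Omega(z,r)}|\nabla u|^p\ge c'r^{d-p}.
\]
Every function admitted in~\eqref{eq:weakPI} is a limit in $\Wp$ of functions $u$ as above. So~\eqref{eq:weakPI} holds with $\lambda=1$.
\end{proof}

\begin{theorem}\label{thm:test}
For $z\in\Gl$ put $\tau_z(r):=r^p\sigma(B(z,r))/|\Omega(z,r)|$. For a.e.\ $z\in\Gl$ at which $\Omega$ is $p$-well connected, the following are equivalent.
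\begin{enumerate}
\item $z\notin\Gs$.
\item The sequence $(\tau_z(2^{-j}))$ is $p$-summable.
\item There is a $p$-chain at $z$.
\end{enumerate}
If $p>1$, they are also equivalent to
\[
\int_0^\rho\Bigl(\frac{r\,\sigma(B(z,r))}{|\Omega\cap B(z,r)|}\Bigr)^{1/(p-1)}\dd r<\infty\qquad\text{for some }\rho>0.
\]
\end{theorem}
\begin{proof}
By~\eqref{eq:capvol} and~\eqref{eq:doubling} we have $t_j(z)\ge c\tau_z(2^{-j})$ for large $j$. So (1) implies (2) outside the nullset of Theorem~\ref{thm:nonunique}.

Assume (2). Take an integer $m$ with $2^m\ge\lambda$, and put $G_j:=\Omega(z,2^{-j})$ and $r_j:=2^{m-j}$. By~\eqref{eq:weakPI} and~\eqref{eq:doubling}, $s_j\le C\tau_z(r_j)$ for large $j$. This gives (3). Next, (3) implies (1) outside the nullset of Theorem~\ref{thm:unique}.

Finally, \eqref{eq:doubling} shows that $\tau_z(r)\le C\tau_z(r')$ for small $r\le r'\le2r$. Hence for $p>1$ condition (2) means that $\int\tau_z(r)^{1/(p-1)}\dd r/r$ converges at $0$. This is the stated integral.
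\end{proof}

\begin{remark}\label{rem:sauter}
At a typical point of $\Gl\setminus\Gz$ one has $\tau_z(r)=O(r^{p-1})$, so (2) holds. Thus Proposition~\ref{prop:density} and Theorem~\ref{thm:test} contain the inclusion~\eqref{eq:sauter}, which we have not used so far.
\end{remark}

\section{The singular part for $p=1$ and in two dimensions}\label{sec:plane}

In these two cases no connectivity hypothesis is needed. In the plane the reason is that most small circles about a typical point of density zero miss $\Omega$.

\begin{lemma}\label{lem:circles}
Let $d=2$, let $z\in\Gz$ be typical and let $R:=\{|x-z|:x\in\Omega\}$. Then $|R\cap(2r,4r)|=o(r)$ as $r\to0$. For all small $r$ there is a Lipschitz function $\phi\colon\RR^2\to[0,1]$ that equals $1$ on $B(z,2r)$, vanishes outside $B(z,4r)$ and is locally constant on $\Omega$.
\end{lemma}
\begin{proof}
Let $f_n$ be mollifications of $\one_\Omega$ at scales tending to $0$. On the circle $C_s:=\partial B(z,s)$ one has
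\[
\max_{C_s}f_n\le\frac1{2\pi s}\int_{C_s}f_n\dd\mathcal H^1+\int_{C_s}|\nabla f_n|\dd\mathcal H^1 .
\]
If $s\in R$, then the left-hand side equals $1$ for large $n$, as $\Omega$ is open. Integrating over $s\in(2r,4r)$ and using Fatou's lemma, we obtain
\[
|R\cap(2r,4r)|\le\frac{|\Omega(z,5r)|}{4\pi r}+\Per(\Omega,B(z,5r))=o(r).
\]
So $T:=(2r,4r)\setminus R$ has positive measure for small $r$. Since $R$ is open, the function $\phi(x):=|T\cap(|x-z|,\infty)|/|T|$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:equal}
Suppose that $p=1$ or $d=2$. Then $\Gs\equiv\Gz$. In particular, the approximative trace is unique if and only if $\Omega$ has positive upper density at a.e.\ point of $\Gl$.
\end{theorem}
\begin{proof}
One inclusion is~\eqref{eq:sauter}. Let $z\in\Gz$ be typical. If $d=2$, then $\capa_p(z,r)=0$ for small $r$ by Lemma~\ref{lem:circles}, so $t_j(z)=\infty$ for large $j$. If $p=1$ and $r=2^{-j}$, then~\eqref{eq:capvol} gives
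\[
t_j(z)\ge2\,\frac{\sigma(B(z,r))}{r^{d-1}}\cdot\frac{r^d}{|\Omega(z,4r)|}.
\]
The first fraction has positive upper limit and the second tends to infinity. In both cases $(t_j(z))$ is not $p$-summable, and Theorem~\ref{thm:nonunique} applies.
\end{proof}

So in the plane the singular part does not depend on $p$, which answers the question in~\cite[Remark~6.3(c)]{Sau20}. It even has a topological description. For connected $\Omega$ the following result reduces to~\cite[Corollary~5.4]{Sau20}.

\begin{theorem}\label{thm:components}
Let $\Omega\subset\RR^2$ be open with components $\Omega_i$. Then
\[
\Gs\equiv\Gl\setminus\bigcup_i\partial\Omega_i .
\]
\end{theorem}
\begin{proof}
If $z\in\partial\Omega_i$, then every small circle about $z$ meets the connected set $\Omega_i$. By Lemma~\ref{lem:circles} no typical point of $\Gz$ has this property.

Conversely, let $V$ be a ball with $\mathcal H^1(\Gamma\cap V)<\infty$. Since $\partial\Omega_i\subset\Gamma$, each $\Omega_i$ has finite perimeter in $V$. By~\cite[Theorem~3.61]{AFP00} this perimeter is the $\mathcal H^1$-measure of the set of points in $V$ where $\Omega_i$ has density $\frac12$. A point belongs to at most two of these sets, so $\sum_i\Per(\Omega_i,V)\le2\mathcal H^1(\Gamma\cap V)$. Thus $V\setminus\Omega$ and the sets $V\cap\Omega_i$ form a Caccioppoli partition of $V$. By~\cite[Theorem~4.17]{AFP00}, at $\mathcal H^1$-a.e.\ point of $V$ either one member of such a partition has density $1$ or two members have density $\frac12$. At a point of $\Gamma\setminus\bigcup_i\partial\Omega_i$ every $\Omega_i$ has density $0$. Hence $V\setminus\Omega$ has density $1$ at a.e.\ such point in $V$.

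We have shown that $\Gz\equiv\Gl\setminus\bigcup_i\partial\Omega_i$. Now apply Theorem~\ref{thm:equal}.
\end{proof}

\section{Examples and applications}\label{sec:ex}

Our examples are variants of the wireframe in~\cite[Example~6.2]{Sau20}. Earlier connected domains with nonunique trace appear in~\cite{AW03,BG10}. We allow horizontal and vertical wires to have different thicknesses.

Let $d\ge3$ and $h_k:=2^{-k}$ for $k\ge0$. Let $\cD_k$ be the family of closed dyadic subcubes of $[0,1]^{d-1}$ of side $h_k$. The \emph{horizontal edges} of $I\in\cD_k$ are the one-dimensional edges of $I\times\{h_k\}$. Its \emph{vertical edges} are the segments $\{y\}\times[h_{k+1},h_k]$, where $y$ is a vertex of $I$. Since $I$ shares a vertex with its parent $\hat I\in\cD_{k-1}$, the edges of $I$ and $\hat I$ form a connected set.

Fix numbers $0<b_k\le a_k\le\frac1{16}$ with $\sum_ka_k^{d-2}<\infty$. A \emph{beam} of level $k$ is a box $e+(-\rho,\rho)^d$, where $e$ is an edge of some $I\in\cD_k$. Here $\rho=a_kh_k$ if $e$ is horizontal, and $\rho=b_kh_k$ if $e$ is vertical. Let $\Omega$ be the union of all beams, and let $S:=[0,1]^{d-1}\times\{0\}$.

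The open set $\Omega$ is bounded and connected. We have $S\subset\Gamma$, and every point of $\Gamma\setminus S$ lies on the boundary of a beam. There are at most $Ch_k^{1-d}$ beams of level $k$, so $\Hm(\Gamma)\le1+C\sum_ka_k^{d-2}<\infty$. They lie in $\{\frac7{16}h_k<x_d<\frac{17}{16}h_k\}$. Counting those that meet a ball gives
\begin{equation}\label{eq:framevol}
|\Omega(z,r)|\le C(d)\,r^{d-1}\sum_{k:\,h_k<4r}h_ka_k^{d-1}\qquad(z\in S,\ r>0).
\end{equation}
As $a_k\to0$, it follows that $\Gz=S$. In particular, $\Gamma^1_{\mathrm s}\equiv S$.

\begin{proposition}\label{prop:frame}
Let $\Omega$ be as above, $p>1$ and $R_k:=h_kb_k^{-(d-1)/(p-1)}$. If $\sum_kR_k<\infty$, then the approximative trace in $\Wp$ is unique. Otherwise $\Gs\equiv S$.
\end{proposition}
\begin{proof}
By~\eqref{eq:sauter} we only need to consider $S$. Given $z\in S$, choose nested cubes $I_k\in\cD_k$ with $z\in I_k\times\{0\}$. Their edges contain a curve tending to $z$ whose part of level $k$ has length at most $Ch_k$. On this part $|x-z|\le Ch_k$ and $\dist(x,\Gamma)\ge b_kh_k$. So the integral in~\eqref{eq:curve} is at most $C\sum_kR_k$. Corollary~\ref{cor:curve} gives the first assertion.

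Suppose now that $\sum_kR_k=\infty$. The slab $\Sigma_k:=\{\frac58h_k<x_d<\frac78h_k\}$ meets only vertical beams of level $k$, so $|\Omega\cap\Sigma_k|\le Ch_kb_k^{d-1}$. Given $m\ge1$, choose $n$ with $\Lambda:=\sum_{k=m}^nR_k\ge m$. Let $v_m$ be the continuous function of $x_d$ that vanishes above $\Sigma_m$, increases affinely by $R_k/\Lambda$ as one descends through $\Sigma_k$ for $m\le k\le n$, and is constant between and below these slabs. Then $v_m=1$ on $S$ and
\[
\int_\Omega|\nabla v_m|^p\le C\sum_{k=m}^n(R_k/\Lambda)^ph_k^{1-p}b_k^{d-1}=C\Lambda^{1-p}\le Cm^{1-p}.
\]
Now apply Lemma~\ref{lem:witness}.
\end{proof}

\begin{example}\label{ex:threshold}
For $a_k=b_k=\frac1{16}(k+1)^{-2}$ the trace is unique for all $p>1$, although $\sigma(\Gz)=1$. So Theorem~\ref{thm:equal} does not extend to any other pair $(d,p)$.

Next let $p_0\in(1,\infty)$, $\alpha:=\frac{p_0-1}{d-1}$ and $a_k=b_k=ch_k^\alpha(k+1)^\beta$ with $c$ small. For $\beta=0$ the trace is unique exactly when $p>p_0$. For $\beta=p_0$ it is unique exactly when $p\ge p_0$. Thus every threshold occurs, as asked in~\cite[Remark~6.3(b)]{Sau20}.

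Sauter's domain in $\RR^3$ has wires of radii $r_k=2^{-ck}k^{-2}$, where $c\ge1$. He proved that its limit square is singular for $p\le2c-1$ and that the trace is unique for $p>2c+1$. Applying Corollary~\ref{cor:curve} along the wires gives uniqueness as soon as $\sum_k2^{-k}(2^{-k}/r_k)^{2/(p-1)}<\infty$, that is, for all $p>2c-1$. So the threshold sought in~\cite[Remark~6.3(a)]{Sau20} is $2c-1$.
\end{example}

\begin{example}\label{ex:volume}
Corollary~\ref{cor:volume} is optimal for $d\ge3$. Let $p>1$, and let $\theta\colon(0,1]\to(0,\infty)$ be nondecreasing with $\int_0^1\theta(r)^{-1/(p-1)}\dd r<\infty$. Put
\[
a_k=b_k=c\min\bigl\{\theta(h_{k+2})^{1/(d-1)},(k+1)^{-2}\bigr\}.
\]
For small $c$, \eqref{eq:framevol} gives $|\Omega(z,r)|\le\theta(r)r^d$ for all $z\in S$ and $r\le1$. Yet $\sum_kR_k<\infty$, so the trace is unique.
\end{example}

\begin{example}\label{ex:twins}
Let $a_k=\frac1{16}(k+1)^{-2}$, and compare the two domains with $b_k=a_k$ and $b_k=2^{-k^2}a_k$. For every $p>1$ the trace is unique on the first and not unique on the second. Nevertheless, both satisfy
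\begin{gather*}
\sigma(B(z,r))\asymp r^{d-1},\qquad|\Omega(z,r)|\asymp r^d|\log r|^{-2(d-1)},\\
\capa_p(z,r)\asymp r^{d-p}|\log r|^{-2(d-1)}
\end{gather*}
for $z\in S$ and small $r$, where $\asymp$ denotes equality up to bounded factors. The first relation follows from $S\subset\Gamma$ and $\sum_ka_k^{d-2}<\infty$. The upper bounds in the other two follow from~\eqref{eq:framevol} and~\eqref{eq:capvol}. For the lower bounds choose $k$ with $r/(4d)<h_k\le r/(2d)$. A straight row of horizontal beams of level $k$ leads from $B(z,r)$ out of $B(z,4r)$. Integration along this row gives $\capa_p(z,r)\ge c(a_kh_k)^{d-1}r^{1-p}$, and~\eqref{eq:capvol} then gives the bound for the volume.

In particular, the converse of Theorem~\ref{thm:nonunique} fails on the second domain for every $p>1$, and the hypothesis~\eqref{eq:weakPI} cannot be dropped from Theorem~\ref{thm:test}.
\end{example}

Now let $a_k=b_k=\frac1{16}h_k^\alpha$ with $\alpha>0$. For $I\in\cD_k$ let $F_I$ be the union of the beams around the edges of $I$. The sets $F_I$ have bounded overlap, and $|F_I|\asymp h_k^da_k^{d-1}$. For $1\le q<\infty$, and for $F=F_I$ or $F=F_I\cup F_{\hat I}$, we have
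\begin{equation}\label{eq:framePI}
\int_F|u-u_F|^q\le Ch_k^q\int_F|\nabla u|^q
\end{equation}
with $C$ independent of $k$ and $I$. To see this, note that $F$ consists of a bounded number of beams $P$ of comparable dimensions, on each of which the inequality holds. The means of $u$ over two cross-sections of $P$ differ by at most $Ch_k|P|^{-1}\int_P|\nabla u|$. Together with the Poincar\'e inequality on a cube, this gives the same bound for $|u_Q-u_P|$ whenever $Q\subset P$ is an axis-parallel cube with side comparable to the thickness of $P$. Two beams whose edges meet share such a cube, and~\eqref{eq:framePI} follows.

\begin{remark}
These domains are $p$-well connected at every $z\in S$. Indeed, $|\Omega(z,r)|\asymp r^{d+\alpha(d-1)}$, which gives~\eqref{eq:doubling}. For $I\in\cD_n$ let $W_I$ be the union of the $F_J$ over all dyadic $J\subset I$. Write $u_{F_J}-u_{F_I}$ as a telescoping sum over the ancestors of $J$. Since $\sum_{J\subset J'}|F_J|\le C|F_{J'}|$ for every dyadic $J'$, inequality~\eqref{eq:framePI} with $q=1$ yields
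\[
\int_{W_I}|u-u_{F_I}|\le Ch_n\int_{W_I}|\nabla u|.
\]
If $4r\le h_n<8r$, then $\Omega(z,r)$ is covered by the sets $W_I$ belonging to a block of boundedly many cubes $I\in\cD_n$ near $z$. The sets $F_I$ of adjacent cubes share a beam, so~\eqref{eq:PI} follows. In view of Example~\ref{ex:threshold}, both alternatives in Theorem~\ref{thm:test} therefore occur on $\Gz$ for every $p>1$.
\end{remark}

We turn to the question at the end of~\cite[Section~4]{AtE11}. For a general open set with $\Hm(\Gamma)<\infty$, let $\mathcal G$ be the closure of
\[
\{(u,u|_\Gamma):u\in X^p,\ u|_\Gamma\in L^p(\Gamma)\}
\]
in $\Wp\times L^p(\Gamma)$. We say that $u$ has an \textbf{$L^p$-trace} if $(u,\varphi)\in\mathcal G$ for some $\varphi$. The question, posed for $p=2$, is whether the trace must be unique if every $u\in\Wt$ has an $L^p$-trace. Sauter~\cite[Example~6.5]{Sau20} gave a counterexample for $d=3$ and certain $p>3$, such as $p=9$.

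\begin{example}\label{ex:existence}
Let $d\ge3$, $p>1$ and $a_k=b_k=\frac1{16}h_k^\alpha$ with $\alpha:=\frac{p-1}{d-1}$. Then $R_k$ is constant, so $\Gs\equiv S$. We show that every element of $\Wt$ has an $L^p$-trace.

Let $u\in X^p$, and let $f_k$ be the function on $[0,1]^{d-1}$ that equals $u_{F_I}$ on the interior of each $I\in\cD_k$. Here $|F_I|\asymp h_k^{d-1+p}$, so~\eqref{eq:framePI} gives
\[
h_k^{d-1}|u_{F_I}-u_{F_{\hat I}}|^p\le C\int_{F_I\cup F_{\hat I}}|\nabla u|^p .
\]
Summing over $I$, we get $\|f_k-f_{k-1}\|_p\le C\|\nabla u\|_p$. Hence $\|f_k\|_p\le C(k+1)\|u\|_{1,p}$. Using~\eqref{eq:framePI} again,
\[
\sum_{I\in\cD_k}\int_{F_I}|u|^p\le Ch_k^p\bigl(\|f_k\|_p^p+\|\nabla u\|_p^p\bigr)\le Ch_k^p(k+1)^p\|u\|_{1,p}^p .
\]
All sides of a beam $P$ of level $k$ have length at least $\rho_k:=a_kh_k$. Therefore
\[
\int_{\partial P}|u|^p\dd\Hm\le C\rho_k^{-1}\int_P\bigl(|u|^p+\rho_k^p|\nabla u|^p\bigr).
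\]
Since $\rho_k^{-1}h_k^p\asymp a_k^{d-2}$ decays geometrically, summation over all beams gives
\begin{equation}\label{eq:traceineq}
\int_{\Gamma\setminus S}|u|^p\dd\sigma\le C\sum_ka_k^{d-2}(k+1)^p\,\|u\|_{1,p}^p\le C\|u\|_{1,p}^p .
\end{equation}
Let $v_m$ be the functions from the proof of Proposition~\ref{prop:frame}. As $u$ is bounded, $(1-v_m)u\to u$ in $\Wp$. So every element of $\Wt$ is the limit of a sequence in $X^p$ that vanishes on $S$. By~\eqref{eq:traceineq} this sequence also converges in $L^p(\Gamma)$.
\end{example}

In the remaining cases the answer is positive.

\begin{proposition}\label{prop:existence}
Suppose that $p=1$ or $d=2$, and let $\Omega\subset\RR^d$ be open with $\Hm(\Gamma)<\infty$. If every element of $\Wt$ has an $L^p$-trace, then the approximative trace is unique.
\end{proposition}
\begin{proof}
By the open mapping theorem there is a $C$ such that every $u\in\Wt$ has an $L^p$-trace $\varphi$ with $\|\varphi\|_p\le C\|u\|_{1,p}$. Let $u\ge0$ be Lipschitz on $\RR^d$ with compact support. By~\eqref{eq:sauter} we have $\varphi=u$ a.e.\ on $\mb\Omega$. The Sobolev inequality for the BV function $f:=u^p\one_\Omega$ gives
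\begin{align*}
\|f\|_{d/(d-1)}&\le C\int_\Omega u^{p-1}|\nabla u|+C\int_{\mb\Omega}u^p\dd\sigma\\
&\le C\int_\Omega|\nabla u|^p+C\|f\|_1 .
\end{align*}
If $u$ is supported in a sufficiently small ball, then the last term can be absorbed by H\"older's inequality. So for these $u$,
\begin{equation}\label{eq:sobolev}
\|u^p\one_\Omega\|_{d/(d-1)}\le C\int_\Omega|\nabla u|^p .
\end{equation}
If $d=2$, the functions in Lemma~\ref{lem:circles} violate~\eqref{eq:sobolev}. Hence $\Gz$ contains no typical point.

If $p=1$, we use the familiar passage from a Sobolev inequality to a density bound; cf.~\cite{HKT08}. Let $z\in\Gamma$ and $g(r):=|\Omega(z,r)|>0$. Radial test functions in~\eqref{eq:sobolev} give $g(r)^{(d-1)/d}\le Cg'(r)$ for almost all small $r$. Thus $g(r)\ge cr^d$ for small $r$, and $\Gz=\emptyset$.

In both cases $\sigma(\Gz)=0$, and~\eqref{eq:sauter} gives uniqueness.
\end{proof}

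\end{document}
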